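\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Exact broadband photo- and magneto-association of Bose-Einstein condensates with Kerr nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in the two-mode model with Kerr terms of any size and sign, a single bounded pulse can convert an atomic condensate completely into molecules for every value of an unknown detuning in an interval $[-D,D]$. If the pulse ends with a constant Rabi frequency $\Omega_0$, every $D<\Omega_0$ is admissible, and the worst atomic fraction decays as $\exp(-\sqrt{\Omega_0^2-D^2}\,t)$. Both the window and the rate are optimal among uniformly exponential transfers. When the field is weak compared with the Kerr terms, every such window is covered without ever exceeding $\Omega_0$. Truncated pulses reach an infidelity $\epsilon$ on the whole window with an area of order $\ln(1/\epsilon)$, whereas a linear chirp needs an area of order $1/\epsilon$. The construction also gives complete conversion on an interval of densities.
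\end{abstract}
\maketitle

\section{Introduction}

In the mean-field approximation, the coherent association of condensed atoms into molecules is governed by a two-mode system with a 1:2 resonance, to which elastic collisions add Kerr terms \cite{Drummond,Javan}. The all-molecular state can only be approached asymptotically, and near resonance it is an unstable fixed point. It is therefore difficult to make the transfer both accurate and insensitive to the parameters.

When the parameters are known exactly, the optimal protocol is known. The Kerr shift is compensated by the detuning \cite{Dorier}, and a resonant pulse reaches the infidelity $\epsilon$ with the minimal area $2\,\mathrm{artanh}\sqrt{1-\epsilon}\simeq\ln(4/\epsilon)$ \cite{Chen,Zhu23}. A static detuning destroys this exponential convergence. A linear chirp is insensitive to such an offset, but its infidelity is proportional to the sweep rate \cite{LZ,Itin}. At a fixed field strength it thus needs an area of order $1/\epsilon$.

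Gevorgyan \emph{et al.} \cite{source} extended adiabatic tracking \cite{tracking} to the model with Kerr terms. They showed that a suitable detuning always gives an efficient transfer, even for weak fields, and left open whether ultrahigh fidelities comparable to those of linear systems can be reached. Zhu \emph{et al.} \cite{Zhu20} later found that tracking is not robust against a static detuning. They proposed to steer the system close to the stable manifold of the target, and obtained numerically an average fidelity of $0.997$ over a range of detunings. We are not aware of an earlier protocol whose infidelity has been shown to decrease faster than a power of the area, at a fixed peak field and on a fixed interval of detunings.

The goal of the present work is to put a whole interval of systems \emph{exactly} on their stable manifolds. This is a problem of ensemble control \cite{Li}. Lie algebraic methods give approximate controllability for classes of nonlinear ensembles \cite{Agrachev}. For the linear Bloch equation, local asymptotic exact controllability was obtained with unbounded controls in \cite{BCR}.

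The main result is that one bounded pulse can produce a complete and exponentially fast transfer on an entire interval of detunings or of densities, whatever the value of the Kerr term $\Lambda_s$. For detunings in $[-D,D]$ we also show that any uniformly exponential transfer needs, up to time $t$, an area of at least $[\ln^2(1/\epsilon)+D^2t^2]^{1/2}-O(1)$. Our pulses attain this bound.

Section II presents the model and the separatrix of the target. In Sect.~III we construct the pulses and prove the bound. Section IV discusses the scope of the results.

\section{The model}

We use the reduced equations of \cite{source}, with a complex Rabi frequency $u(t)=\Omega(t)e^{i\phi(t)}$:
\begin{subequations}\label{model}
\begin{align}
i\dot b_1&=\frac{gu}{\sqrt2}\,\bar b_1b_2,\\
i\dot b_2&=\bigl[\Delta+\delta+2\Lambda|b_2|^2\bigr]b_2+\frac{g\bar u}{2\sqrt2}\,b_1^2 ,
\end{align}
\end{subequations}
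where $|b_1|^2+2|b_2|^2=1$. The controls are $u(t)$ and $\Delta(t)$. The phase $\phi$ is equivalent to a contribution $-\dot\phi$ to the detuning. We write $\Lambda\equiv\Lambda_s=2\Lambda_{11}+\Lambda_{22}/2-2\Lambda_{12}$. The other combination of the Kerr coefficients, $\Lambda_a=2\Lambda_{11}-\Lambda_{12}$, is included in the static offset $\delta$.

The offset is unknown and lies in a compact interval $J$. We allow $\Lambda$ and the relative coupling $g>0$ to be given real-analytic functions of $\delta$ on $J$. There are two main examples.
\begin{itemize}
\item \emph{Unknown detuning:} $J=[-D,D]$ with $D>0$, $g=1$, and $\Lambda$ constant.
\item \emph{Unknown density} $\rho\in[\rho_1,\rho_2]$, with $\rho_1>0$ and $\Lambda_a\neq0$: $\delta=-\Lambda_a\propto\rho$, $\Lambda\propto\rho$, and $g\propto\sqrt\rho$.
\end{itemize}
The controls are piecewise continuous, $\Omega$ is bounded, and $\int_{-\infty}^0(1+|t|)\Omega\,dt<\infty$. The system starts at $t=-\infty$ in the all-atomic state. The letter $C$ denotes positive constants that do not depend on $\delta$, $t$ or $\epsilon$.

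\subsection{Reduced phase space}

Let $P=2|b_2|^2$ be the molecular fraction and $q=1-P$ the atomic one. The variable
$$
w=x+iy=\sqrt P\,e^{i\alpha}:=\sqrt2\,\bar b_2\,b_1/\bar b_1
$$
satisfies
\begin{equation}\label{w}
\dot w=i(\Delta+\delta+\Lambda|w|^2)w+\frac{ig}{2}\bigl[u(1-2|w|^2)-\bar uw^2\bigr].
\end{equation}
This is a polynomial vector field on the plane. Since $\dot q=-gq\,\im(\bar uw)$, the open unit disk and the unit circle are invariant. The center is the initial state, and the whole circle represents the target.

From $d|w|/dt\le g\Omega/2$ we get $|w|\le C/(1+|t|)$ for $t\le0$. After the linear rotation is removed, the Lipschitz constant of \eqref{w} in this region is at most $C[\Omega+(1+|t|)^{-2}]$, which is integrable. The solution with $w(-\infty)=0$ is therefore unique. If the field is set to zero for $t<-T$, Gronwall's inequality shows that the new solution $w_T$ obeys
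\begin{equation}\label{gronwall}
|w_T(0)-w(0)|\le C\int_{-\infty}^{-T}\Omega\,dt .
\end{equation}

\subsection{The separatrix of the target}\label{sec:sep}

Take constant controls $u=\Omega>0$ and $\Delta$, and define
\begin{equation}\label{G}
\begin{gathered}
\Omega_g=g\Omega,\qquad d=\Delta+\delta+\Lambda,\\
G=\Omega_gx-d+\Lambda q/2 .
\end{gathered}
\end{equation}
Equation \eqref{w} becomes
\begin{align*}
\dot x&=y(\Omega_gx-d+\Lambda q),\\
\dot y&=(d-\Lambda q)x+\Omega_g(q/2-x^2),
\end{align*}
from which
\begin{equation}\label{qG}
\dot q=-\Omega_gy\,q,\qquad \dot G=\Omega_gy\,G .
\end{equation}
In particular $qG$ is conserved.

Assume that $|d|<\Omega_g$, and set $\lambda=(\Omega_g^2-d^2)^{1/2}$. The Jacobian of $(q,G)$ with respect to $(x,y)$ is $2\Omega_gy$. Thus $(q,G)$ are coordinates near the point $q=G=0$, $y>0$, which is a saddle by \eqref{qG}. We call it the \emph{boundary saddle}. On the unit circle $\dot\alpha=d-\Omega_g\cos\alpha$, so the unstable manifold of this saddle is the circle minus one point with $y<0$.

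We next solve the motion on the curve $G=0$ inside the disk. With $p=\Omega_g^2-d\Lambda$ we have there
$$
\Omega_g^2y^2=\lambda^2-pq-\tfrac14\Lambda^2q^2,\qquad
\Omega_g\dot y=\tfrac12pq+\tfrac14\Lambda^2q^2 .
$$
Hence $z=1/q$, which obeys $\dot z=\Omega_gyz$, satisfies $\dot z^2=\lambda^2z^2-pz-\Lambda^2/4$ and $\ddot z=\lambda^2z-p/2$. This gives
\begin{equation}\label{z}
\frac1q=\frac{p}{2\lambda^2}+c_+e^{\lambda t}+c_-e^{-\lambda t},
\end{equation}
with $16\lambda^4c_+c_-=p^2+\lambda^2\Lambda^2>0$. Since $z\ge1$ on the entire orbit, both $c_\pm$ are positive. Every point of the open disk with $G=0$ therefore tends to the boundary saddle. Moreover $qe^{\lambda t}$ is bounded above and below by positive constants for $t\ge0$, uniformly on compact sets of such initial points and parameters.

\section{Exact broadband transfer}

The pulse ends with a plateau $u=\Omega_0$, $\Delta=\Delta_0$, starting at some time $t_0$. By Sect.~\ref{sec:sep}, the transfer is complete if $G(t_0)=0$. This is only \emph{one real} condition for each $\delta$. We meet it with a weak precursor, applied for $t<0$. To first order the precursor produces a one-sided Fourier transform in $\delta$, and the real part of such a transform can be prescribed freely. Between the precursor and the plateau we insert finitely many stages with constant controls, which make the required correction small. We will obtain the following result.

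\medskip\noindent\textbf{Result 1.} \emph{Assume that}
\begin{equation}\label{window}
|\Delta_0+\delta+\Lambda|<g\Omega_0\qquad\text{\emph{for all }}\delta\in J,
\end{equation}
\emph{and let $\lambda(\delta)=[g^2\Omega_0^2-(\Delta_0+\delta+\Lambda)^2]^{1/2}$.}

\emph{(a) There is a bounded pulse, with $u=\Omega_0$ and $\Delta=\Delta_0$ for $t\ge t_0$, such that}
\begin{equation}\label{main}
C^{-1}e^{-\lambda(\delta)t}\le1-P_\delta(t)\le Ce^{-\lambda(\delta)t}
\end{equation}
\emph{for all $\delta\in J$ and $t\ge t_0$. For some $\omega>0$ and all $T\ge0$ it satisfies}
\begin{equation}\label{tail}
\int_{-\infty}^{-T}\Omega\,dt\le C\exp\Bigl[-\frac{\omega T}{\ln^2(e^2+\omega T)}\Bigr].
\end{equation}

\emph{(b) For an unknown detuning take $\Delta_0=-\Lambda$, so that \eqref{window} reads $D<\Omega_0$. There are absolute constants $K,c>0$ such that the pulse can be chosen with $\Omega(t)\le\Omega_0$ at all times, if either $|\Lambda|\ge K\Omega_0$ or $D\le c\,\Omega_0$.}
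\medskip

The proof occupies Sects.~\ref{sec:pre} to \ref{sec:portraits}.

\subsection{Construction of the precursor}\label{sec:pre}

Prescribing a single quadrature is the principle of half pulses in magnetic resonance, where the Bloch equation can be inverted by scattering theory \cite{Magland}. For Eq.~\eqref{w} we use instead a contraction in a weighted Wiener algebra. A related $\ell^1$ iteration is used in quantum signal processing \cite{Dong}.

Choose $\omega$ with $J\subset[-\omega,\omega]$, and an amplitude scale $\mu>0$. For $t<0$ we put $\Delta=0$ and
\begin{equation}\label{scaling}
\begin{gathered}
s=-\omega t,\qquad \nu=\delta/\omega,\\
w=\mu g\,e^{-i\nu s}V,\qquad u=-2i\mu\omega f(s).
\end{gathered}
\end{equation}
With $F=e^{i\nu s}f(s)$, Eq.~\eqref{w} and its initial condition become
\begin{subequations}\label{volterra}
\begin{align}
V(s)&=V_f(s)+N(s),\qquad V_f(s)=\int_s^\infty F\,ds',\\
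N(s)&=\int_s^\infty\bigl[ia|V|^2V+b(\bar FV^2-2F|V|^2)\bigr]ds',
\end{align}
\end{subequations}
where
\begin{equation}\label{ab}
a=\mu^2g^2\Lambda/\omega,\qquad b=\mu^2g^2 .
\end{equation}
Writing $V(0)=v_1+iv_2$, we want to impose a condition of the form
\begin{equation}\label{target}
v_1=R(\nu,v_1,v_2)=\sum_{j,k\ge0}R_{jk}(\nu)v_1^jv_2^k .
\end{equation}

\subsubsection{Norms and cutoffs}

We use the weights
$$
W_0(s)=\exp\frac{|s|}{\ln^2(e^2+|s|)},\qquad W_1(s)=(1+|s|)W_0(s).
$$
For $\varphi(\nu)=\int\hat\varphi(s)e^{i\nu s}ds$ let $\|\varphi\|_j=\int W_j|\hat\varphi|\,ds$. The exponent of $W_0$ increases with $|s|$ while its ratio to $|s|$ decreases, so it is subadditive. It follows that
\begin{subequations}\label{algebra}
\begin{align}
\|\varphi\psi\|_j&\le\|\varphi\|_j\|\psi\|_j,\\
\|e^{\pm i\nu s}\varphi\|_j&\le W_j(s)\|\varphi\|_j,\label{shift}\\
\|\varphi\psi\|_1&\le\|\varphi\|_1\|\psi\|_0+\|\varphi\|_0\|\psi\|_1 .\label{tame}
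\end{align}
\end{subequations}
The norms are invariant under complex conjugation, and $\sup|\varphi|\le\|\varphi\|_0\le\|\varphi\|_1$. For a series as in \eqref{target} we set $\|R\|_*=\sum(1+j+k)\|R_{jk}\|_1$.

The functions $a$, $b$ and $R_{jk}$ matter only on $I=J/\omega$, so we may cut them off outside $I$. Let $U$ be a complex neighborhood of $I$. There is a smooth real $\chi$, equal to $1$ on $I$ and supported in $U\cap(-2,2)$, with
$$
|\chi^{(k)}|\le[Ck\ln^{3/2}(k+2)]^k,\qquad k\ge1 .
$$
It is obtained by convolving an indicator function with normalized indicator functions whose lengths are proportional to the summable sequence $1/[k\ln^{3/2}(k+2)]$ (\cite{Hormander}, Theorem 1.3.5).

Let $\varphi$ be holomorphic on $U$ with $|\varphi|\le1$. By the Cauchy and Leibniz formulas, $\chi\varphi$ obeys bounds of the same form. Integrating by parts $k$ times, with $k$ a small multiple of $|s|/\ln^{3/2}|s|$, bounds its Fourier transform at large $|s|$ by $C\exp(-C^{-1}|s|/\ln^{3/2}|s|)$. This is integrable against $W_1$. Therefore
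\begin{equation}\label{extension}
\|\chi\varphi\|_1\le C_U\sup_U|\varphi|,\qquad
\|\chi R\|_*\le12\,C_U\sup_{U\times\mathcal B}|R| .
\end{equation}
In the second inequality $R$ is holomorphic on $U\times\mathcal B$, with $\mathcal B=\{|v_1|,|v_2|<2\}\subset\mathbb C^2$, and we have used $|R_{jk}|\le2^{-j-k}\sup|R|$. From now on the cutoffs are understood. Different terms of $R$ may be given different cutoffs.

\subsubsection{Existence of the precursor}

\noindent\textbf{Lemma 1.} \emph{Let $a$, $b$, $R_{jk}$ be real and supported in $[-2,2]$, with $\|a\|_1,\|b\|_1,\|R\|_*\le1/40$. There is a continuous $f$, with $|f|\le1/4$ and $\|f\|:=\int_0^\infty W_1|f|\,ds\le1$, for which the solution of \eqref{volterra} satisfies $|V(0)|\le1$ and \eqref{target} for every real $\nu$.}
\medskip

To prove this, we work in the Banach space of $\|\cdot\|_1$-continuous paths $V(s)$, $s\ge0$, with the norm
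$$
[V]=\sup_{s\ge0}\max\bigl\{\|V(s)\|_1,\ (1+s)\|V(s)\|_0\bigr\}.
$$
Directly from the definitions, $[V_f]\le\|f\|$.

The two terms of $N=N(f,V)$ come from real trilinear maps. For three paths of unit norm, \eqref{algebra} gives
$$
\|V_1\bar V_2V_3\|_1\le\frac{3}{(1+s)^2},\qquad
\|V_1\bar V_2V_3\|_0\le\frac1{(1+s)^3}.
$$
After integration from $s$ to $\infty$, the Kerr term thus has trilinear norm at most $3\|a\|_1$. By \eqref{shift} and $(1+s)\int_s^\infty W_0|f|\le\|f\|$, the second term has trilinear norm at most $3\|b\|_1$.

For real $\varphi$ let $\cP\varphi$ be the restriction of $2\hat\varphi$ to $s\ge0$. Since $\hat\varphi(-s)=\overline{\hat\varphi(s)}$, we have $\|\cP\varphi\|=\|\varphi\|_1$ and $\re V_{\cP\varphi}(0)=\varphi$. On the ball $\|f\|+[Z]\le1$ we put $V=V_f+Z$ and iterate
\begin{subequations}\label{iteration}
\begin{align}
f&\mapsto\cP\bigl\{R\bigl(\nu,\re V(0),\im V(0)\bigr)-\re N(0)\bigr\},\\
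Z&\mapsto N(f,V).
\end{align}
\end{subequations}
On this ball $N$ is bounded by $6/40$ and has Lipschitz constant at most $18/40$. For the term $R$ both numbers are at most $1/40$. The map \eqref{iteration} thus takes values in the ball of radius $13/40$, and its Lipschitz constant is at most $37/40$. Its fixed point solves \eqref{volterra} and \eqref{target}.

The function in braces is supported in $[-2,2]$ and bounded by $7/40$. Hence $f$ is continuous and $|f|\le(4/\pi)(7/40)<1/4$, which completes the proof.

By \eqref{scaling}, this precursor has amplitude at most $\mu\omega/2$ and satisfies \eqref{tail}.

As an example, consider an unknown detuning with $\Lambda=0$ and $D\ll\Omega_0$. The plateau can then start at $t=0$, where the condition is $x=\delta/\Omega_0$. We take $\omega=D$ and $\mu=C_0D/\Omega_0$ with $C_0$ a large constant, so that $R=\chi\nu/C_0$ and $N=O(\mu^2)$. For an even cutoff the precursor is
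\begin{equation}\label{explicit}
u(t)=\frac{4D^2}{\pi\Omega_0}\int_0^2\nu\chi(\nu)\sin(\nu Dt)\,d\nu+O\Bigl(\frac{D^4}{\Omega_0^3}\Bigr).
\end{equation}
An additional area of order $D/\Omega_0$ thus makes the resonant pulse exact on the whole window.

\subsection{Passage near hyperbolic fixed points}\label{sec:chain}

In general the curve $G=0$ is far from $w=0$, and we have to transport it there backward in time. We use an analytic form of the inclination lemma \cite{Palis}, based on Moser's normal form \cite{Moser} and applied along a transition chain as in \cite{Arnold}. We include the proof, since we need complex bounds that are uniform in $\delta$. All objects in this subsection are real analytic, including in their dependence on $\delta\in J$.

By a \emph{stage} we mean constant controls together with a first integral $E$ and a saddle, near which there are coordinates with
\begin{equation}\label{chart}
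E=\xi\eta,\qquad\dot\xi=-m\xi,\qquad\dot\eta=m\eta,
\end{equation}
where $m(\xi,\eta)>0$. By \eqref{qG}, the boundary saddle is an example.

A family of points lies on the stable (unstable) manifold if the flow over a fixed positive (negative) time brings it to the axis $\eta=0$ ($\xi=0$) for all $\delta$. For points other than the saddle it suffices to check this for each $\delta$ separately, since $E$ is conserved and $J$ is compact.

\medskip\noindent\textbf{Lemma 2.} \emph{Let the arc $\Sigma$ cross the stable manifold transversally, at a point other than the saddle. Let the arc $\Gamma$ cross the unstable manifold transversally. For every $\theta_0>0$ there are a complex neighborhood $U'$ of $J$, a number $\tau_0$, and a function $\cE(\delta,\tau)$ with the following properties. It is holomorphic for $\delta\in U'$, $\re\tau>\tau_0$, $|\im\tau|<\theta_0$, and it tends to zero uniformly as $\re\tau\to\infty$. For real arguments it is real, and the point of $\Sigma$ with $E=\cE(\delta,\tau)$ lies on $\Gamma$ after the time $\tau$.}
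\medskip

To see this, we expand $1/m=\sum c_{jk}\xi^j\eta^k$ and define
$$
n(E)=\sum_jc_{jj}E^j,\qquad S=\sum_{j\ne k}\frac{c_{jk}}{k-j}\,\xi^j\eta^k .
$$
Then $\dot S=1-mn$. In the coordinates $(\xi e^{-S/n},\eta e^{S/n})$, which we again call $(\xi,\eta)$, Eq.~\eqref{chart} holds with $m$ replaced by $1/n(E)$.

We move $\Sigma$ forward and $\Gamma$ backward, by fixed times with sum $\tau'$, into a small box of this chart. By transversality they become graphs $\xi=\xi_0(E)\neq0$ and $\eta=\eta_0(\xi)$. A real orbit connecting these graphs stays in the box, because $|\xi|$ and $|\eta|$ are monotonic. The condition for a connection is
\begin{equation}\label{connection}
E=\sigma\,\eta_0(\sigma),\qquad \sigma=\xi_0(E)\,e^{-(\tau-\tau')/n(E)} .
\end{equation}
For $E$ in a small complex disk and $\delta$ near $J$, the function $1/n$ is bounded and its real part has a positive lower bound. The right side of the first equation therefore tends to zero uniformly as $\re\tau\to\infty$ in the strip. By Rouch\'e's theorem there is exactly one root $\cE$ in the disk. It is simple, hence holomorphic in $(\delta,\tau)$. It is real for real arguments by uniqueness, and it tends to zero by \eqref{connection}. This proves the lemma.

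We call a sequence of stages $1,\dots,n_s$ a \emph{chain} if
\begin{itemize}
\item the unstable manifold of each stage $j<n_s$ crosses the stable manifold of stage $j+1$ transversally, away from the saddle of the latter;
\item the unstable manifold of the last stage crosses transversally the curve $G=0$ of the plateau.
\end{itemize}

We apply Lemma 2 to the last stage, with $\Gamma\subset\{G=0\}$ and with $\Sigma$ an arc of the preceding unstable manifold. Fix a large duration $\tau$. For small $|\theta|$, move the point of $\Sigma$ with $E=\cE(\delta,\tau+\theta)$ along the flow for the time $\theta$. The resulting points form an arc that is carried into $\Gamma$ in the time $\tau$. This arc crosses $\Sigma$ transversally at $\theta=0$, since its tangent is the vector field plus a vector tangent to $\Sigma$. It can thus serve as $\Gamma$ for the preceding stage. By induction we fix all the durations except the first one, $\tau_1$.

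For the first stage, which starts at $t=0$, we take for $\Sigma$ a segment of the axis $y=0$ around the origin. Let $\theta(\delta,x,y)$ be the signed time elapsed since the orbit crossed this segment. The state $w(0)$ reaches $G=0$ at the end of the chain provided that
$$
E(\delta,x,y)=\cE\bigl(\delta,\tau_1+\theta(\delta,x,y)\bigr).
$$
With $(x,y)=\mu g(v_1,v_2)$, this is Eq.~\eqref{target} with
\begin{equation}\label{R}
R=R^{(0)}+\frac{\cE}{\mu g},\qquad R^{(0)}=v_1-\frac{E}{\mu g}.
\end{equation}
Suppose now that
\begin{itemize}
\item[(i)] $\|a\|_1$, $\|b\|_1$ and $\|R^{(0)}\|_*$ are smaller than $1/40$;
\item[(ii)] $\theta$ is holomorphic and bounded for $\delta$ near $J$ and $(v_1,v_2)\in\mathcal B$;
\item[(iii)] $\partial_xE\ne0$ on $\Sigma$, and $\Sigma$ crosses the stable manifold.
\end{itemize}
By Lemma 2 and \eqref{extension}, the norm of the second term of $R$ tends to zero as $\tau_1\to\infty$. Lemma 1 then applies for large $\tau_1$, and gives $G(t_0)=0$ for all $\delta\in J$. The states $w_\delta(t_0)$ depend continuously on $\delta$ and lie in the open disk, so \eqref{main} follows from \eqref{z}.

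It remains to find chains that satisfy (i)--(iii). In each case the vector field will be close to a constant field along the $y$ axis on a complex domain $|x|,|y|=O(\mu)$. One can then use $y$ as the independent variable, which gives (ii).

\subsection{Phase portraits and choice of the stages}\label{sec:portraits}

\subsubsection{A single strong stage}\label{sec:strong}

Take one stage with $u=\Omega_1\ge\Omega_0$ and $\Delta=\Delta_0$, together with its boundary saddle. By \eqref{window}, the curve $G=0$ of the plateau crosses the unit circle transversally at a point with $y>0$. This point is on the unstable manifold of the stage, so we have a chain. We normalize the first integral as
$$
E=q\Bigl[x+\frac{\Lambda q/2-d}{g\Omega_1}\Bigr],
$$
which gives
\begin{equation}\label{Rstrong}
R^{(0)}=\mu^2g^2(v_1^2+v_2^2)v_1-\frac{q(\Lambda q/2-d)}{\mu g^2\Omega_1}.
\end{equation}

Fix a bounded $U$ on which $\Lambda$, $g$ and $1/g$ are holomorphic and bounded. We choose first $\mu<1$ small and then $\Omega_1$ large. Condition (i) follows from \eqref{ab}, \eqref{extension} and \eqref{Rstrong}. For $|x|,|y|=O(\mu)$ the field $(\dot x,\dot y)/(g\Omega_1)$ is close to $(0,1/2)$, which gives (ii). On $\Sigma$ the derivative $\partial_xE$ is close to $1$, and $E$ vanishes at a point $x=O(1/\Omega_1)$. This point is on the stable manifold by Sect.~\ref{sec:sep}, which gives (iii). Result 1(a) is proved.

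For an unknown detuning we have $d=\delta$. We take $\omega=\max(D,|\Lambda|)$, $U=\{|\nu|<3\}$, and a cutoff equal to $1$ on $[-1,1]$. The estimates then involve only $\mu$ and $\omega/\Omega_1$. Hence there is an absolute constant $K_1>1$ such that it suffices to take
\begin{equation}\label{K1}
\Omega_1\ge K_1\max(D,|\Lambda|).
\end{equation}
The amplitude of the precursor is smaller than $\Omega_1$.

\subsubsection{Fixed points and separatrices for weak fields}

We now consider an unknown detuning with $|\Lambda|\gg\Omega_0$, in units where $\Omega_0=1$. We may assume $\Lambda>0$, because $w\mapsto-\bar w$ reverses the signs of $\Delta$, $\delta$ and $\Lambda$ in \eqref{w} and replaces $u$ by $\bar u$. We take $\Lambda\ge6$ throughout.

For $u=1$ and $\beta=\Delta+\delta$, the flow is $\dot w=i\,\partial h/\partial\bar w$, with
\begin{align}
h&=\beta P+\tfrac12\Lambda P^2+qx\nonumber\\
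&=h_0(x)+y^2\bigl(\beta+\Lambda x^2+\tfrac12\Lambda y^2-x\bigr),\label{h}
\end{align}
and $h_0(x)=\beta x^2+\Lambda x^4/2+x-x^3$. For $x>0$ we have $h_0'=2x[\beta-B(x)]$, where
\begin{equation}\label{B}
B(x)=-\Lambda x^2+\tfrac12(3x-1/x).
\end{equation}
The function $B$ is strictly concave. It reaches its maximum $\beta_f$ inside $(0,1)$, and $B(1)=1-\Lambda$. For $1-\Lambda<\beta<\beta_f$ there is thus exactly one fixed point $x_s(\beta)\in(0,1)$ with $B'(x_s)<0$, and $x_s$ is a strictly decreasing analytic function of $\beta$. This is the unstable part of the branch $\alpha=0$, which has to be avoided in adiabatic tracking \cite{source}.

Let $h_s=h_0(x_s)$ and $E=h-h_s$. We can write
$$
h_0(x)-h_s=\tfrac12\Lambda(x-x_s)^2Q(x),
$$
with $Q$ a monic quadratic polynomial. Since $h_0''(x_s)=-2x_sB'(x_s)>0$, we have $Q(x_s)>0$. The coefficient of $y^2$ in \eqref{h} equals $(x_s-1/x_s)/2<0$ at the fixed point. Locally $E$ is therefore a difference of two analytic squares. Factoring it gives coordinates \eqref{chart}, whose axes are both transversal to $y=0$.

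We denote by $\kappa=\beta+\Lambda/2-h_s$ the value of $E$ on the unit circle. Since $dh_s/d\beta=x_s^2$, and $x_s\to1$ as $\beta\to1-\Lambda$, we have
\begin{equation}\label{kappa}
\kappa=\int_{1-\Lambda}^\beta\bigl[1-x_s(\beta')^2\bigr]d\beta'>0 .
\end{equation}
The separatrix $E=0$ thus does not meet the circle.

From $h_0(-x_s)<h_s$ we get $Q(-x_s)<0$. The roots of $Q$ consequently satisfy $x_b<-x_s<x_a<x_s$. On $E=0$, the equation $\dot P=qy$ gives
\begin{align*}
\dot P^2&=[h_0(\sqrt P)-h_s]\,[h_s-h_0(-\sqrt P)]\\
&=\tfrac14\Lambda^2(P-x_s^2)^2(P-x_a^2)(x_b^2-P).
\end{align*}
This polynomial equals $-\kappa^2$ at $P=1$, so $x_b^2<1$. The turning points $(x_a,0)$ and $(x_b,0)$ are not fixed points, because they are simple zeros of $h_0-h_s$. Hence $P\to x_s^2$ in both directions of time. We conclude that \emph{every point of the disk with $E=0$ lies on both the stable and the unstable manifold of the saddle}.

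\subsubsection{A chain for weak fields}

Let $D<1$. We keep $u=1$ and lower the detuning in steps, $\Delta_1>\Delta_2>\dots>\Delta_{n_s}=2-\Lambda$, before going to the plateau $\Delta_0=-\Lambda$.

\emph{First stage.} Define $\ell\in(0,1)$ by $\Lambda\ell^3=1+\ell^2$, so that $\ell\to0$ as $\Lambda\to\infty$. We choose
$$
\Delta_1=B(\ell)=\frac{\ell}{2}-\frac{3}{2\ell}.
$$
For $\delta=0$ one checks that $x_s=\ell$ and $h_s=0$, so the separatrix passes through the initial state. For general $\delta$ we put $x_s=\ell\zeta$, and the fixed point equation reads
$$
-(1+\ell^2)\zeta^2+\frac{3\ell^2\zeta}{2}-\frac1{2\zeta}=-\frac32+\frac{\ell^2}2+\ell\delta .
$$
At $\ell=0$ it has the simple root $\zeta=1$, where the left side has slope $-3/2$. For small $\ell$ and complex $|\delta|<3$, the implicit function theorem gives a holomorphic $x_s=\ell[1+O(\ell)]$, and hence $h_s=\ell^2\delta\,[1+O(\ell)]$. In particular $\Delta_1+1<\beta_f$. Also $\Delta_1>2-\Lambda$ for small $\ell$.

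We take $\omega=1$, $U=\{|\nu|<3\}$ with the same cutoff as before, and $\mu=C_1\ell^2$. At fixed $C_1$ we obtain, on $U\times\mathcal B$,
$$
a=O(\ell),\qquad b=O(\ell^4),\qquad R^{(0)}=\delta/C_1+O(\ell).
$$
For $|x|,|y|=O(\mu)$ we also have $(\dot x,\dot y)=(0,1/2)+O(\ell)$ and $\partial_xE=1+O(\ell)$. The zero of $E$ on $\Sigma$ is at $x=O(\ell^2)$, and it lies on the stable manifold by the preceding subsection.

Choosing first $C_1$ large and then $\ell$ small gives (i)--(iii) and $\mu<1$. Neither choice depends on $D<1$. They amount to a condition $\Lambda\ge K$ with an absolute constant $K\ge6$.

\emph{Intermediate stages.} The values $\beta=\Delta_j+\delta$ lie in the compact interval $[2-\Lambda-D,\Delta_1+D]\subset(1-\Lambda,\beta_f)$. The local unstable manifold for $\beta$ and the local stable manifold for $\beta'$ cross transversally when $\beta'=\beta$, namely at the saddle. By the implicit function theorem they still do so for small $\beta-\beta'>0$, uniformly on this interval. The crossing point is not the new saddle, because the old local unstable manifold meets $y=0$ only at $x_s(\beta)\ne x_s(\beta')$. Finitely many sufficiently small steps therefore satisfy the first condition for a chain.

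\emph{Last stage.} For $\beta\le3-\Lambda$ we have $B(1/2)>\beta$, so $x_s>1/2$. Equation \eqref{B} then gives
\begin{align*}
\beta+\Lambda-1&=(1-x_s^2)\Bigl[\Lambda-\frac{1+3x_s}{2x_s(1+x_s)}\Bigr]\\
&\ge\tfrac12\Lambda(1-x_s^2).
\end{align*}
Inserting this in \eqref{kappa}, we find for $\beta=2-\Lambda+\delta$ that
$$
0<\kappa\le(1+\delta)^2/\Lambda .
$$
In terms of the function $G=x-\delta+\Lambda q/2$ of the plateau, the first integral of the last stage is $E=q(G-2)+\kappa$. The curves $E=0$ and $G=0$ thus meet where
$$
q_*=\kappa/2,\qquad x_*=\delta-\Lambda\kappa/4 .
$$
We have $1+x_*\ge(1+\delta)/2>q_*$ and $1-x_*>\Lambda q_*/2>q_*$. One of the numbers $1\pm x_*$ is at least $1$, so $y_*^2=1-x_*^2-q_*>0$.

The point $(x_*,y_*)$ with $y_*>0$ is therefore a real point of the disk, analytic in $\delta$, and it lies on the unstable manifold. Conservation of $E$ gives $\dot G=-2y_*\neq0$ there, so the crossing is transversal. We have obtained a chain with $\Omega\le\Omega_0$, which proves Result 1(b) for $|\Lambda|\ge K\Omega_0$.

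\subsubsection{Arbitrary Kerr terms}

Let $D\le c\,\Omega_0$ with $c=1/(KK_1)$. If $|\Lambda|\le\Omega_0/K_1$, condition \eqref{K1} holds with $\Omega_1=\Omega_0$, and we use Sect.~\ref{sec:strong}.

If $\Omega_0/K_1<|\Lambda|<K\Omega_0$, we put $\Omega'=|\Lambda|/K$, so that $D<\Omega'<\Omega_0$. We use the weak-field chain with amplitude $\Omega'$, and append the stage $u=\Omega'$, $\Delta=-\Lambda$ with its boundary saddle. By Sect.~\ref{sec:sep}, the stable manifold of this stage is the curve crossed at $(x_*,y_*)$. Its unstable manifold crosses the curve $G=0$ of the final plateau as in Sect.~\ref{sec:strong}. This completes the proof of Result 1.

\subsection{Pulses of finite duration}\label{sec:finite}

Let $L=\ln(1/\epsilon)$ be large, and let $\lambda_0=\min_J\lambda$. We switch the field off at $T_2=(L+C)/\lambda_0$, when \eqref{main} gives $q\le\epsilon/2$. The populations are constant afterward.

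We also remove the part $t<-T_1$ of the precursor. For $t\ge0$ the vector field \eqref{w} is uniformly Lipschitz on the disk. By \eqref{gronwall} and \eqref{tail}, the removal changes $q(T_2)$ by at most
$$
C\exp\bigl[CT_2-\omega T_1/\ln^2(e^2+\omega T_1)\bigr].
$$
This is below $\epsilon/2$ when $T_1$ is a large enough multiple of $L\ln^2L$. We thus obtain $P_\delta\ge1-\epsilon$ on all of $J$, with a peak field independent of $\epsilon$ and with
\begin{equation}\label{cost}
\text{area}\le\frac{\Omega_0}{\lambda_0}L+C,\qquad
\text{duration}\le CL\ln^2L .
\end{equation}
For $g=1$, the inequality $\dot q\ge-\Omega q$ shows that every pulse needs an area of at least $L$, even for a single known $\delta$. The area in \eqref{cost} is hence of optimal order among all pulses. At a given peak field, the duration is optimal up to a factor $O(\ln^2L)$.

The slowly decaying tail of the exact pulse cannot be avoided, by an analyticity argument of the type used in \cite{BCR}. Take $g=1$, a constant $\Lambda$, and any pulse that ends with a plateau. Since $qG$ is conserved, a complete transfer requires $G(t_0)=0$. Suppose that $\Omega$ decays exponentially as $t\to-\infty$. We remove the linear rotation in \eqref{w} and treat $w$ and $\bar w$ as independent. The Picard iteration on a remote half-line then converges uniformly for $\delta$ in a complex strip, so $G(t_0)$ is real analytic in $\delta\in\mathbb R$. By \eqref{G} it does not vanish for large $|\delta|$. Only finitely many detunings are then completely converted.

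The same argument applies to the variable $\Lambda$ at fixed $\delta$, without the assumption of exponential decay. Pulses ending with a plateau therefore cannot be exact on independent intervals of $\delta$ and $\Lambda$.

\subsection{Optimality of the window and of the rate}

We consider an unknown detuning. We call a transfer \emph{uniformly exponential} if there are $M,\gamma>0$ and $t_0$ such that
\begin{equation}\label{uniform}
q_\delta(t')\le Me^{-\gamma(t'-t)}q_\delta(t)
\end{equation}
for all $|\delta|\le D$ and $t'\ge t\ge t_0$. The transfers of Result 1 have this property by \eqref{main}. We define
$$
\cA(t)=\int_{-\infty}^t\Omega\,dt',\qquad L(t)=-\ln\max_{|\delta|\le D}q_\delta(t).
$$
The following bound does not assume that the pulse ends with a plateau.

\medskip\noindent\textbf{Result 2.} \emph{For any $\Lambda$, every bounded pulse that gives a uniformly exponential transfer satisfies}
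\begin{equation}\label{bound}
\cA(t)\ge\sqrt{L(t)^2+D^2t^2}-C,\qquad t\ge t_0 .
\end{equation}
\emph{If $\Omega\le\Omega_0$ at large times, then $D<\Omega_0$ and}
\begin{equation}\label{bound2}
\begin{gathered}
\cA(t)\ge\frac{L(t)}{\sqrt{1-D^2/\Omega_0^2}}-C,\\
L(t)\le\sqrt{\Omega_0^2-D^2}\;t+C .
\end{gathered}
\end{equation}
\emph{The constants may depend on the pulse. The pulses of Result 1 attain all three bounds up to additive constants.}
\medskip

To prove this, we increase $t_0$ so that $q\le1/2$ for $t\ge t_0$. We choose $\alpha$ continuous in time and put $\vartheta=\alpha-\phi$. Equation \eqref{w} gives
\begin{subequations}\label{polar}
\begin{align}
\dot\alpha&=\Delta+\Lambda+\delta-\Omega\cos\vartheta+O(q),\\
\dot q/q&=-\Omega\sin\vartheta+O(q).
\end{align}
\end{subequations}

We first show that the relative phase of any two members of the ensemble stays bounded. For two offsets $\delta$ and $\delta'$, let $\psi=(\alpha'-\alpha)/2$, $\vartheta_m=(\vartheta'+\vartheta)/2$ and $r=\sqrt{qq'}$. Then
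\begin{align*}
\dot\psi&=\tfrac12(\delta'-\delta)+\Omega\sin\vartheta_m\sin\psi+O(q+q'),\\
\dot r/r&=-\Omega\sin\vartheta_m\cos\psi+O(q+q').
\end{align*}
The leading control terms cancel in the Wronskian $r\sin\psi$:
$$
\frac{d}{dt}(r\sin\psi)=r\bigl[\tfrac12(\delta'-\delta)\cos\psi+O(q+q')\bigr].
$$
We integrate from $t$ to $\infty$. By \eqref{uniform}, $r\to0$ and $\int_t^\infty r\,dt'\le(M/\gamma)\,r(t)$. Therefore
$$
\limsup_{t\to\infty}|\sin\psi(t)|\le\frac{M}{2\gamma}|\delta'-\delta| .
$$
For $|\delta'-\delta|\le\gamma/M$, the continuous function $\psi$ eventually avoids the odd multiples of $\pi/2$, so it is bounded. Crossing $[-D,D]$ in finitely many such steps, we find that $\alpha_D-\alpha_{-D}$ is bounded.

Now let $Y_\pm=\int_{t_0}^t\Omega\,e^{i\vartheta_{\pm D}}dt'$, so that $|Y_\pm|\le\cA(t)$. The error terms in \eqref{polar} are integrable, and we obtain
\begin{align*}
\re(Y_+-\bar Y_-)&=2Dt+O(1),\\
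\im(Y_+-\bar Y_-)&=-\ln(q_Dq_{-D})+O(1)\ge2L-C .
\end{align*}
Since $|Y_+-\bar Y_-|\le2\cA$, this proves \eqref{bound}.

If $\Omega\le\Omega_0$ at large times, then $t\ge\cA/\Omega_0-C$, and \eqref{bound} gives
$$
L^2\le(\cA+C)^2-D^2\cA^2/\Omega_0^2 .
$$
For $D\ge\Omega_0$ this would imply $L=O(\sqrt t)$, in contradiction with \eqref{uniform}. For $D<\Omega_0$ the right side is at most $(k\cA+C/k)^2$, with $k^2=1-D^2/\Omega_0^2$. This gives \eqref{bound2}.

Finally, the pulses of Result 1 have $\cA=\Omega_0t+O(1)$ and $L=k\Omega_0t+O(1)$, so they attain the bounds.

\section{Conclusion and discussion}

We have shown that, in the two-mode model with Kerr terms, the instability of the molecular state is compatible with an exactly robust transfer. Adiabatic tracking \cite{source} gives an efficient transfer for one set of parameters, and the optimal pulses of \cite{Chen,Zhu23} converge exponentially for one set of parameters. The pulses constructed here converge exponentially on a whole interval. With an asymptotic Rabi frequency $\Omega_0$, a uniformly exponential transfer on $[-D,D]$ exists if and only if $D<\Omega_0$. Its best rate is $\sqrt{\Omega_0^2-D^2}$, independently of the Kerr terms. For weak fields, this optimum is reached along the hyperbolic fixed points that obstruct adiabatic tracking.

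As an illustration, the $^{87}$Rb data quoted in \cite{source} give $\Lambda_s-\Lambda_a\simeq3.2\times10^4(\rho/\rho_0)\,\mathrm{s}^{-1}$ and $g\Omega_0\simeq2.1\times10^6\sqrt{\rho/\rho_0}\,\mathrm{s}^{-1}$, with $\rho_0=4.2\times10^{14}\,\mathrm{cm}^{-3}$. Condition \eqref{window} then holds with $\Delta_0=0$ on every compact range of positive densities below $4\times10^3\rho_0$. Within the model, and neglecting transport, one pulse can thus convert all the parts of an inhomogeneous cloud that lie in such a range.

The results have several limitations. The robustness concerns one unknown parameter, on which the others may depend. Independent errors of the amplitude, which are treated numerically in \cite{Zhu20}, are not compensated, and they are amplified near the saddles. We have not evaluated the constants $K$ and $c$ or the durations of the stages, so the advantage \eqref{cost} is established for small $\epsilon$ and not at a prescribed moderate fidelity. Losses and quantum fluctuations are outside the model.

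Equations \eqref{model} also describe second-harmonic generation with a depleted pump, where broadband conversion is usually obtained adiabatically \cite{Porat}. Our results apply there with $\delta$ as the phase mismatch and $t$ as the propagation distance.

Two questions remain open. When $|\Lambda|<K\Omega_0$ and $c\,\Omega_0<D<\Omega_0$, our pulse may exceed $\Omega_0$ during one stage, by at most the factor $KK_1$, and we do not know whether this is necessary. Also, Result 2 does not cover families of pulses that convert different parts of the window at different times. Whether such pulses can reach a logarithmic area for $D\ge\Omega_0$ is not decided here.

\end{document}
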